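\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The complex Mahler conjecture for zonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the complex analogue of Reisner's theorem in every dimension: if a zonoid $Z\subset\C^n$ is the unit ball of a complex norm, then
\[
|Z|\,|Z^\circ|\ge \frac{(2\pi^2)^n}{(2n)!}.
\]
The constant is sharp, and the extremal bodies are the complex linear images of the polydisc. We also obtain a remainder term whose constant does not depend on $n$. The proof estimates both volumes by means of a determinantal point process.
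\end{abstract}
\maketitle

\section{Introduction}

The inequality conjectured by Mahler \cite{Ma} in 1939 reads
\begin{equation}\label{real}
|K|\,|K^\circ|\ge \frac{4^d}{d!},
\end{equation}
where $K\subset\R^d$ is an origin-symmetric convex body, $K^\circ$ is its polar and $|\cdot|$ denotes volume. Equality holds for the cube. Bourgain and Milman \cite{BM} proved \eqref{real} up to a factor $c^d$ (see also Kuperberg \cite{Ku}), and Iriyeh and Shibata \cite{IS} proved it for $d=3$. Two classical theorems give the sharp constant in all dimensions: that of Saint-Raymond \cite{SR} for unconditional bodies, and that of Reisner \cite{Re} for zonoids. Gordon, Meyer and Reisner \cite{GMR} found a short proof of the latter, and B\"or\"oczky and Hug \cite{BH} established its stability.

The cube is not the unit ball of a complex norm. For such unit balls $K\subset\C^n=\R^{2n}$ the natural candidate is the polydisc $\mathbb D^n=\{z:\max_j|z_j|\le1\}$, and the complex form of Mahler's conjecture is
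\begin{equation}\label{complex}
|K|\,|K^\circ|\ge|\mathbb D^n|\,|(\mathbb D^n)^\circ|=\frac{(2\pi^2)^n}{(2n)!}.
\end{equation}
Inequality \eqref{real}, even in full generality, misses this by the factor $(\pi^2/8)^n$. The weighted form of Saint-Raymond's theorem \cite{SR} gives \eqref{complex} for norms that depend only on $|z_1|,\dots,|z_n|$. To our knowledge, the complex counterpart of Reisner's theorem has remained open. We prove it here.

Let $\la\cdot,\cdot\ra$ be the Hermitian product of $\C^n$. Polars and support functions are taken with respect to its real part. A \emph{complex zonoid} is a convex body $Z\subset\C^n$ with support function
\begin{equation}\label{h}
h_Z(x)=\int|\la x,w\ra|\,d\mu(w),
\end{equation}
where $\mu$ is a finite positive measure on the unit sphere whose support spans $\C^n$. We say that $\mu$ generates $Z$. These bodies are exactly the zonoids with interior points that are invariant under $x\mapsto e^{i\theta}x$. Their polars are the unit balls of the $n$-dimensional subspaces of complex $L^1$.

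\begin{thm}\label{main}
For $n\ge1$ and every complex zonoid $Z\subset\C^n$,
\begin{equation}\label{mainineq}
|Z|\,|Z^\circ|\ge\frac{(2\pi^2)^n}{(2n)!}.
\end{equation}
Equality holds if and only if $Z=A\mathbb D^n$ for some $A\in GL(n,\C)$.
\end{thm}

We obtain this from separate bounds for the two volumes. After a linear change of variables (Lemma \ref{lewis}) we may assume that $\mu$ is \emph{isotropic}:
\begin{equation}\label{iso}
\int|\la x,w\ra|^2\,d\mu(w)=|x|^2,\qquad\forall\,x\in\C^n.
\end{equation}
In particular $\mu$ has mass $n$. For a unit vector $w$ and an orthonormal basis $\xi=(\xi_1,\dots,\xi_n)$ of $\C^n$, put
\[
e_\xi(w)=\sum_{i<j}|\la w,\xi_i\ra|^2|\la w,\xi_j\ra|^2,\qquad
\delta(\mu)=\min_\xi\int e_\xi\,d\mu .
\]
Thus $\delta(\mu)=0$ exactly when $\mu$ is carried by $n$ orthogonal complex lines.

\begin{thm}\label{two}
If $Z$ is generated by an isotropic measure $\mu$, then
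\begin{align}
|Z|&\ge\pi^n\exp\big(\tfrac23\,\delta(\mu)\big),\label{gain}\\
|Z^\circ|&\ge\frac{(2\pi)^n}{(2n)!}\exp\big(-\tfrac35\,\delta(\mu)\big).\label{loss}
\end{align}
\end{thm}

Since $\frac23>\frac35$, we also get a stable form of \eqref{mainineq}.

\begin{cor}\label{stab}
Let $Z$ be generated by an isotropic measure $\mu$, and write $|Z|\,|Z^\circ|=e^{\eta}(2\pi^2)^n/(2n)!$. Then
\begin{equation}\label{rem}
\eta\ge\frac1{60}\Big(n-\iint|\la v,w\ra|^4\,d\mu(v)\,d\mu(w)\Big),
\end{equation}
and $Z$ is within Hausdorff distance $2\sqrt{15n\eta}+60\eta$ of a unitary image of $\mathbb D^n$.
\end{cor}

Let us describe the proof. The induction in \cite{GMR} rests on the fact that the volume of a real zonotope is an affine function of the length of each segment. The volume of a sum of discs is quadratic in each radius, and the linear coefficient is not given by a complex quotient, so that induction does not carry over. The inequalities for isotropic measures of Ball \cite{B1,B2} and Lutwak, Yang and Zhang \cite{LYZ} (see Huang and He \cite{HH} for the complex case) do not suffice either. They compare $|Z|$ and $|Z^\circ|$ with their values at the extremal body in opposite directions.

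We show instead that $|Z|$ gains more than $|Z^\circ|$ loses. The volume of $Z$ is an average of real determinants of $2n$ vectors. A sharp inequality for polynomials on the torus bounds it from below by a sum over the ways of splitting these vectors into two complex bases. We weight the splittings by a sequential sampling rule, and the result becomes an expectation over two independent determinantal samples. The loss in $|Z^\circ|$ is estimated by Jensen's inequality and a Khinchin type inequality. The representation \eqref{h} is used throughout, and we do not prove \eqref{complex} for general complex norms.

Section 2 contains the proof of \eqref{gain}. In Section 3 we prove \eqref{loss}, and then deduce Theorem \ref{main} and Corollary \ref{stab}.

\section{Volume of a complex zonoid}

Throughout this section $r$ and $s$ are defined by
\begin{equation}\label{rs}
2^{1/r}=\frac4\pi,\qquad 2^s=\frac\pi2 .
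\end{equation}
Then $1/r+s=1$, and $0<s<2/3$ because $\pi^3<32$.

\subsection{Inequalities on the torus}

\begin{lm}\label{twopoint}
If $z$ is uniformly distributed on the unit circle, then
\[
\E|a+bz|\ge(|a|^r+|b|^r)^{1/r},\qquad\forall\,a,b\in\C .
\]
\end{lm}

\begin{proof}
By symmetry and homogeneity we may take $a=1$ and $b=t\in[0,1]$. Parseval's identity for $(1+tz)^{1/2}$ gives
\[
f(t):=\E|1+tz|=\sum_{k\ge0}c_kt^{2k},\qquad c_k=\binom{1/2}{k}^2 .
\]
We must show that $D(t)=\log f(t)-\frac1r\log(1+t^r)$ is nonnegative. Since $f(1)=4/\pi$, we have $D(0)=D(1)=0$.

For $0<t<1$,
\[
f'(t)=\E\frac{t+\operatorname{Re}z}{|1+tz|},\qquad
f(t)-tf'(t)=\E\frac{1+t\operatorname{Re}z}{|1+tz|}>0 .
\]
Both integrands are bounded by $1$ in absolute value, and they have the same limit as $t\to1$, which is positive almost surely. Hence the quotient
\[
R(t):=\frac{tf'(t)}{f(t)-tf'(t)}
=\frac{\sum_{k\ge1}2kc_kt^{2k}}{1-\sum_{k\ge1}(2k-1)c_kt^{2k}}
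\]
tends to $1$ as $t\to1$. Expanding in a geometric series, we see that $R$ is a power series with nonnegative coefficients. Therefore $\log R(e^\tau)-r\tau$ is convex on $(-\infty,0)$. It tends to $0$ as $\tau\to0$, so if it is negative at $\tau_0$, it is negative on all of $(\tau_0,0)$. Now
\[
tD'(t)=\frac{R(t)}{1+R(t)}-\frac{t^r}{1+t^r}
\]
has the sign of $R(t)-t^r$. Thus $D$ is nondecreasing on some $[0,t_0]$ and nonincreasing on $[t_0,1]$. It follows that $D\ge0$.
\end{proof}

The passage to several variables is the usual induction with Minkowski's inequality, as in Bonami \cite{Bo}.

\begin{lm}\label{multi}
Let $z_1,\dots,z_m$ be independent and uniform on the unit circle. For any complex numbers $c_I$, $I\subset\{1,\dots,m\}$,
\[
\E\Big|\sum_Ic_I\prod_{j\in I}z_j\Big|\ge\Big(\sum_I|c_I|^r\Big)^{1/r}.
\]
\end{lm}

\begin{proof}
Write the polynomial as $A+Bz_m$, where $A$ and $B$ do not involve $z_m$. By Lemma \ref{twopoint} and the convexity of the $\ell^r$ norm,
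\[
\E|A+Bz_m|\ge\E(|A|^r+|B|^r)^{1/r}\ge\big((\E|A|)^r+(\E|B|)^r\big)^{1/r}.
\]
The lemma follows by induction on $m$.
\end{proof}

\subsection{A random basis}

Let $\mu$ be isotropic. All spans below are complex. By \eqref{iso}, for every subspace $F\subset\C^n$,
\begin{equation}\label{codim}
\int\dist(w,F)^2\,d\mu(w)=n-\dim F .
\end{equation}
Put $n_j=n-j+1$. We choose unit vectors $v_1,\dots,v_n$ one after another. Given $v_1,\dots,v_{j-1}$, with span $F_{j-1}$ (where $F_0=\{0\}$), the vector $v_j$ has law
\begin{equation}\label{step}
n_j^{-1}\dist(\cdot,F_{j-1})^2\,d\mu .
\end{equation}
This is the algorithm of Hough, Krishnapur, Peres and Vir\'ag \cite{HKPV} for sampling a determinantal projection process.

Let $d_j=\dist(v_j,F_{j-1})\in(0,1]$. Since $\prod_jd_j=|\det v|$, the law of $v=(v_1,\dots,v_n)$ is
\begin{equation}\label{dpp}
\frac1{n!}\,|\det v|^2\,d\mu^{n}(v).
\end{equation}
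In particular the $v_j$ are exchangeable, and each has law $\mu/n$. Define
\[
\rho_j=\E d_j^2,\qquad \varepsilon=\sum_{j=1}^n(1-\rho_j),\qquad L=-\E\log|\det v|^2 .
\]
Note that $L$ is finite, by \eqref{dpp} and the boundedness of $t\log t$ on $(0,1]$.

\begin{lm}\label{basis}
We have $L\ge\varepsilon\ge\delta(\mu)$.
\end{lm}

\begin{proof}
The first inequality follows from $-\log d_j^2\ge1-d_j^2$.

For the second, let $Q_j$ be the orthogonal projection onto $F_{j-1}^\perp$, and let $\xi_j=Q_jv_j/d_j$. Then $\xi$ is a random orthonormal basis. For a fixed unit vector $w$, \eqref{step} and \eqref{iso} give
\[
\E\big(|\la w,\xi_j\ra|^2\,\big|\,v_1,\dots,v_{j-1}\big)
=\frac1{n_j}\int|\la Q_jw,y\ra|^2\,d\mu(y)=\frac{|Q_jw|^2}{n_j}.
\]
The sum $\sum_{i<j}|\la w,\xi_i\ra|^2=1-|Q_jw|^2$ depends only on $v_1,\dots,v_{j-1}$. Hence
\[
\E\int|\la w,\xi_j\ra|^2\sum_{i<j}|\la w,\xi_i\ra|^2\,d\mu(w)
=\E\int\big(1-|Q_jw|^2\big)\frac{|Q_jw|^2}{n_j}\,d\mu(w).
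\]
By \eqref{step} again, the right side equals $1-\rho_j$. Summing over $j$, we obtain $\varepsilon=\E\int e_\xi\,d\mu\ge\delta(\mu)$.
\end{proof}

\subsection{The lower bound for $|Z|$}

We now prove \eqref{gain}, in three steps.

\smallskip
\noindent\emph{Step 1. Reduction to complex determinants.}
A zonoid in $\R^d$ with support function $\int|x\cdot y|\,d\nu(y)$ has volume $\frac{2^d}{d!}\int|\det(y_1,\dots,y_d)|\,d\nu^d$; see \cite[Section 5.3]{Sch}. If $\theta$ is uniform on $[0,2\pi]$, then $|\la x,y\ra|=\frac\pi2\,\E_\theta|\operatorname{Re}\la x,e^{i\theta}y\ra|$. Therefore
\begin{equation}\label{vol}
|Z|=\frac{\pi^{2n}}{(2n)!}\int\E_\theta\big|{\det}_\R(e^{i\theta_1}y_1,\dots,e^{i\theta_{2n}}y_{2n})\big|\,d\mu^{2n}(y),
\end{equation}
with independent uniform angles $\theta_j$.

For a complex $n\times2n$ matrix $Y$,
\[
|{\det}_\R Y|=\Big|\det\begin{pmatrix}\operatorname{Re}Y\\ \operatorname{Im}Y\end{pmatrix}\Big|
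=2^{-n}\Big|\det\begin{pmatrix}Y\\ \overline Y\end{pmatrix}\Big| .
\]
We expand the last determinant along its first $n$ rows and remove the factor $e^{-i\sum\theta_j}$. This shows that the absolute value in \eqref{vol} equals
\[
2^{-n}\Big|\sum_{|I|=n}\pm\det y_I\,\overline{\det y_{I^c}}\prod_{j\in I}e^{2i\theta_j}\Big|,
\]
where $I\subset\{1,\dots,2n\}$ and $y_I=(y_j)_{j\in I}$. By Lemma \ref{multi},
\begin{equation}\label{split}
|Z|\ge\frac{(\pi^2/2)^n}{(2n)!}\int\Big(\sum_{|I|=n}|\det y_I|^r|\det y_{I^c}|^r\Big)^{1/r}d\mu^{2n}(y).
\end{equation}

\smallskip
\noindent\emph{Step 2. Weights for the splittings.}
Let $\sigma=(\sigma_1,\dots,\sigma_n)$ be a sequence of distinct indices in $\{1,\dots,2n\}$, and let $H_j$ be the span of $y_{\sigma_1},\dots,y_{\sigma_j}$, with $H_0=\{0\}$. Set
\[
q_\sigma(y)=\prod_{j=1}^n\frac{\dist(y_{\sigma_j},H_{j-1})^2}{\sum_{k=1}^{2n}\dist(y_k,H_{j-1})^2}
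\]
if $H_n=\C^n$, and $q_\sigma(y)=0$ otherwise. These are the adaptive sampling probabilities used in matrix approximation; see Deshpande and Vempala \cite{DV}. Summing over $\sigma_n$, then over $\sigma_{n-1}$, and so on, gives $\sum_\sigma q_\sigma\le1$.

Let $q_I$ be the sum of $q_\sigma$ over the $n!$ orderings $\sigma$ of $I$. Since $\sum_Iq_I\le1$ and $1/r+s=1$, H\"older's inequality shows that the integrand in \eqref{split} is at least
\[
\sum_{|I|=n}q_I(y)^s\,|\det y_I|\,|\det y_{I^c}| .
\]
By relabelling the variables, all $\binom{2n}n$ terms have the same integral. Take $I=\{1,\dots,n\}$, and write $q=q_I$ and $y=(v_1,\dots,v_n,w_1,\dots,w_n)$. As $\pi^2/2=2^s\pi$ by \eqref{rs}, we arrive at
\begin{equation}\label{expect}
\frac{|Z|}{\pi^n}\ge\frac1{(n!)^2}\iint(2^nq)^s|\det v|\,|\det w|\,d\mu^n(v)\,d\mu^n(w)
=\E\frac{(2^nq)^s}{|\det v|\,|\det w|},
\end{equation}
where $v$ and $w$ are independent, each with law \eqref{dpp}.

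\smallskip
\noindent\emph{Step 3. Estimate of the weight.}
The $n!$ terms $q_\sigma$ that make up $q$ all have the same law, because the $v_j$ are exchangeable. The term with $\sigma=(1,\dots,n)$ is $|\det v|^2/\prod_jW_j$, where
\[
W_j=\sum_{k=j}^n\dist(v_k,F_{j-1})^2+\sum_{k=1}^n\dist(w_k,F_{j-1})^2 .
\]
Since $d_j^2\le W_j\le2n$ and $L<\infty$, all logarithms below are integrable. The arithmetic--geometric mean inequality gives
\begin{equation}\label{logq}
\E\log q\ge\log n!-L-\sum_{j=1}^n\E\log W_j .
\end{equation}
The first sum in $W_j$ has $n_j$ terms, each with mean $\rho_j$ by exchangeability. The second sum has mean $n_j$ by \eqref{codim}, since each $w_k$ has law $\mu/n$ and is independent of $v$. So $\E\log W_j\le\log\big(n_j(1+\rho_j)\big)$. Inserting this in \eqref{logq} and using $\prod_jn_j=n!$, we get
\[
\E\log(2^nq)\ge-L-\sum_{j=1}^n\log\frac{1+\rho_j}2\ge-L+\frac\varepsilon2 .
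\]
Also $\E\log(|\det v|\,|\det w|)=-L$. Jensen's inequality in \eqref{expect}, together with Lemma \ref{basis} and $s<2/3$, now yields
\[
\log\frac{|Z|}{\pi^n}\ge(1-s)L+\frac{s\varepsilon}2\ge\Big(1-\frac s2\Big)\varepsilon\ge\frac23\,\delta(\mu).
\]
This proves \eqref{gain}.\hfill$\Box$

\section{The sharp inequality and classification of extremal bodies}

\subsection{Volume of the polar body}

Let $X_1,\dots,X_n$ be independent complex random variables with density $(2\pi)^{-1}e^{-|z|}$, so that $\E|X_j|=2$. We bound the first moment of their linear combinations by writing them as Gaussian mixtures. See Eskenazis, Nayar and Tkocz \cite{ENT} for this approach to moment inequalities.

\begin{lm}\label{khin}
If $b\in\C^n$ is a unit vector and $a_j=|b_j|^2$, then
\[
\E\Big|\sum_{j=1}^nb_jX_j\Big|\le2+\frac35\sum_{i<j}a_ia_j .
\]
\end{lm}

\begin{proof}
Let $V$ have the Gamma density $(4\sqrt\pi)^{-1}u^{1/2}e^{-u/4}$ on $(0,\infty)$. Then
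\[
\E V=6,\qquad\E V^{1/2}=\frac4{\sqrt\pi},\qquad\E V^{-1/2}=\frac1{\sqrt\pi}.
\]
Let $G$ be independent of $V$, with density $\pi^{-1}e^{-|z|^2}$ on $\C$. Then $\E|G|=\sqrt\pi/2$. The identity
\[
\int_0^\infty u^{-1/2}e^{-|z|^2/u-u/4}\,du=2\sqrt\pi\,e^{-|z|}
\]
shows that $\sqrt V\,G$ has the law of $X_j$.

Assume that $a_1=\max_ja_j$, and put $t=1-a_1$. Let $V_1,\dots,V_n$ be independent copies of $V$. Jensen's inequality in $V_2,\dots,V_n$ gives
\[
\E\Big|\sum_jb_jX_j\Big|=\frac{\sqrt\pi}2\,\E\Big(\sum_ja_jV_j\Big)^{1/2}
\le g(t):=\frac{\sqrt\pi}2\,\E\big((1-t)V+6t\big)^{1/2}.
\]
For fixed $V>0$, the function $\phi(t)=\frac{\sqrt\pi}2((1-t)V+6t)^{1/2}$ satisfies $\phi^{(4)}\le0$ on $[0,1]$. The error in cubic Hermite interpolation at $0$ and $1$ is $\phi^{(4)}(\tau)\,t^2(1-t)^2/24$ for some $\tau\in[0,1]$. Hence
\[
\phi(t)\le\phi(0)+\big(\phi(1)-\phi(0)\big)t^2(3-2t)+\phi'(0)\,t(1-t)^2-\phi'(1)\,t^2(1-t).
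\]
From the moments of $V$,
\[
\E\phi(0)=2,\qquad\E\phi'(0)=\frac12,\qquad\E\phi'(1)=0,\qquad\phi(1)=\sqrt{\frac{3\pi}2}<2+\frac7{40}.
\]
Therefore
\[
g(t)\le2+t\,k(t),\qquad k(t)=\frac12(1-t)^2+\frac7{40}\,t(3-2t).
\]
The quadratic $k$ is convex, with $k(0)=\frac12$, $k(\frac12)=\frac3{10}$ and $k(1)=\frac7{40}$. Comparing endpoint values on $[0,\frac12]$ and on $[\frac12,1]$, we find
\[
k(t)\le\tfrac35\max\{1-t,\tfrac12\},\qquad 0\le t\le1 .
\]
Finally,
\begin{equation}\label{e2}
\sum_{i<j}a_ia_j\ge a_1\sum_{j>1}a_j=t(1-t),\qquad
\sum_{i<j}a_ia_j=\frac{1-\sum_ja_j^2}2\ge\frac t2 .
\end{equation}
Thus $t\,k(t)\le\frac35\sum_{i<j}a_ia_j$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
It remains to prove \eqref{loss}. Choose an orthonormal basis $\xi$ with $\int e_\xi\,d\mu=\delta(\mu)$. The random vector $X=\sum_jX_j\xi_j$ has density
\[
p(x)=(2\pi)^{-n}\exp\Big(-\sum_j|\la x,\xi_j\ra|\Big).
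\]
Since $\mu$ has mass $n$, Lemma \ref{khin} gives
\[
\E h_Z(X)=\int\E|\la X,w\ra|\,d\mu(w)\le2n+\tfrac35\,\delta(\mu).
\]
As $Z^\circ=\{h_Z\le1\}$, we have $(2n)!\,|Z^\circ|=\int_{\C^n}e^{-h_Z}\,dx=\E\big(e^{-h_Z(X)}/p(X)\big)$. By Jensen's inequality,
\[
\log\big((2n)!\,|Z^\circ|\big)\ge-\E h_Z(X)+n\log(2\pi)+2n\ge n\log(2\pi)-\tfrac35\,\delta(\mu).\qedhere
\]
\end{proof}

\subsection{Extremal bodies and stability}

The following normalization is due to Lewis \cite{Le}. We include the short proof.

\begin{lm}\label{lewis}
For every complex zonoid $Z$ there is $A\in GL(n,\C)$ such that $AZ$ is generated by an isotropic measure.
\end{lm}

\begin{proof}
If $\mu$ generates $Z$, then $AZ$ is generated by the image of $|Aw|\,d\mu(w)$ under $w\mapsto Aw/|Aw|$. The function $A\mapsto\int|Aw|\,d\mu(w)$ is a norm on matrices, since the support of $\mu$ spans $\C^n$. So it attains its minimum on $\{|\det A|=1\}$. Replacing $Z$ by its image, we may assume that the minimum is attained at the identity.

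Differentiating along $A=e^{tB}$ gives $\int\la Bw,w\ra\,d\mu(w)=0$ for every Hermitian $B$ of trace zero. Hence $\int ww^*\,d\mu(w)$ is a multiple of the identity, and a dilation gives \eqref{iso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The volume product is invariant under $GL(n,\C)$, so we may assume that $\mu$ is isotropic. Multiplying \eqref{gain} and \eqref{loss}, we obtain
\begin{equation}\label{product}
|Z|\,|Z^\circ|\ge\frac{(2\pi^2)^n}{(2n)!}\,e^{\delta(\mu)/15},
\end{equation}
which contains \eqref{mainineq}.

If equality holds in \eqref{mainineq}, then $\delta(\mu)=0$. So $\mu$ is carried by the lines $\C\xi_j$ for some orthonormal basis $\xi$, and by \eqref{iso} each line has mass $1$. Thus $h_Z(x)=\sum_j|\la x,\xi_j\ra|$, and $Z$ is a unitary image of $\mathbb D^n$.

Conversely, $|\mathbb D^n|=\pi^n$ and $(2n)!\,|(\mathbb D^n)^\circ|=\big(\int_\C e^{-|z|}\,dz\big)^n=(2\pi)^n$. So equality holds for $\mathbb D^n$ and its linear images.
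\end{proof}

\begin{proof}[Proof of Corollary \ref{stab}]
Write $\delta=\delta(\mu)$. By \eqref{product}, $\delta\le15\eta$. Let $\xi$ be a minimizing basis and $a_j(w)=|\la w,\xi_j\ra|^2$, so that $\int\sum_ja_j^2\,d\mu=n-2\delta$. Taking the Hilbert--Schmidt norm of operators on $\C^n\otimes\C^n$, we have
\begin{align*}
0&\le\Big\|\int(w\otimes w)(w\otimes w)^*\,d\mu(w)-\sum_j(\xi_j\otimes\xi_j)(\xi_j\otimes\xi_j)^*\Big\|^2\\
&=\iint|\la v,w\ra|^4\,d\mu(v)\,d\mu(w)-2(n-2\delta)+n .
\end{align*}
Hence the bracket in \eqref{rem} is at most $4\delta\le60\eta$.

Next let $j(w)$ be the first index at which $a_j(w)$ is largest, and let $t(w)=1-a_{j(w)}(w)$. By \eqref{e2}, $\int t\,d\mu\le2\delta$. For a suitable unimodular $\zeta=\zeta(w)$,
\[
|w-\zeta\xi_{j(w)}|^2=2-2\sqrt{1-t(w)}\le2t(w).
\]
Put $m_j=\mu\{w:j(w)=j\}$. For $|x|=1$, the Cauchy--Schwarz inequality gives
\[
\Big|h_Z(x)-\sum_jm_j|\la x,\xi_j\ra|\Big|\le\int\sqrt{2t}\,d\mu\le2\sqrt{n\delta}.
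\]
Moreover $\int a_j\,d\mu=1$ by \eqref{iso}, so that
\[
\sum_j|m_j-1|\le\int\sum_j\big|\mathbf 1_{\{j(w)=j\}}-a_j(w)\big|\,d\mu(w)=2\int t\,d\mu\le4\delta .
\]
Thus $h_Z$ and $\sum_j|\la\cdot,\xi_j\ra|$ differ by at most $2\sqrt{n\delta}+4\delta$ on the unit sphere. Since $\delta\le15\eta$, this is the stated bound on the Hausdorff distance.
\end{proof}

\end{document}
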